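# Efficiency analysis of reaction rate calculation methods including correlations: The curved ridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of transition interface sampling (TIS) with a non-optimal reaction coordinate, including the correlation between sampled paths. For any dynamics obeying detailed balance, we bound this cost from below by a committor average over the first crossing points, and from above by a relaxation time in configuration space. On a 2D sharp barrier the bounds match up to polynomial factors. TIS is polynomial in the barrier height if the ridge is flat. On a harmonic ridge its cost grows as $\kappa^{-1/4}$, with $\kappa$ the exponentially small transmission coefficient, although there is only one reaction channel. Replica exchange and wire fencing cannot lower this exponent. We introduce a two-pass form of TIS that uses the same reaction coordinate and is polynomial for every tilt angle and every convex ridge of the benchmark.

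## I. Introduction

The reactive flux (RF) methods obtain a rate from the probability of being on a dividing surface and a transmission coefficient $\kappa$ [2]. Transition interface sampling (TIS) obtains it from crossing probabilities, computed by Monte Carlo sampling of paths [3]. Both need a reaction coordinate (RC).

Van Erp [1] compared the two approaches on a sharp barrier of height $H$ whose ridge is tilted with respect to the RC. The cost of the best RF method grows exponentially with $\beta H$, essentially as $1/\kappa$. The cost of TIS is at most of order $(\beta H)^2\mathcal N_C$, where $\mathcal N_C$ counts the shooting moves between independent paths. This number was treated as a constant, and difficulties were expected only for systems with several reaction channels.

Much later work has aimed at reducing $\mathcal N_C$. Examples are replica exchange TIS (RETIS) [4], infinite swapping [5], wire fencing [6], Hamiltonian exchange [7] and learned committors [8]. Rigorous error analyses exist for multilevel splitting [9] and umbrella sampling [10]. We know of none for TIS that includes $\mathcal N_C$.

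This article supplies such an analysis, with three consequences.

1. The scaling law of Ref. [1] is replaced by one that includes correlations and holds for any convex ridge profile. The flat ridge of Ref. [1] turns out to be a special case.
2. In any dimension, a tilt beyond a critical angle makes TIS and RETIS exponentially expensive on a smooth barrier with a single saddle.
3. A different sequence of path ensembles restores polynomial cost on the benchmark. On a harmonic ridge it is exponentially faster than RF, TIS, RETIS and wire fencing.

Several ideas have precedents. Van Erp noted that the intermediate TIS ensembles can be chosen freely, and that shooting must be able to leave a dead-end channel [11]. Cérou, Martel and Rousset showed that efficient splitting requires the cheapest point of each level set to lie on an optimal transition path [9]. Our condition in Sec. V is of the same kind. Jumps of the dominant mode are known to hamper tempering [12] and subset simulation [13]. Integrating around a first-order transition [14] and labeling basins by quenching [15] are classical techniques.

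Sec. II presents the methods and Sec. III the benchmark. Sec. IV derives the efficiency bounds. Sec. V explains them in terms of hysteresis and treats smooth barriers. We conclude in Sec. VI. Longer derivations and a list of symbols are in the appendices.

## II. Path sampling methods

### A. General formalism

Unless stated otherwise, the dynamics is a Markov chain $p(z,z')$ in detailed balance with $\rho=e^{-\beta V}$. This covers Monte Carlo dynamics and Brownian dynamics observed at fixed time intervals. In continuous space, sums are to be read as integrals.

Let $A$ and $B$ be the stable states and $D$ the remaining region, which the dynamics leaves with probability one. The committor $q(z)$ is the probability of reaching $B$ before $A$. We write $\tau_{\rm esc}$ for the largest mean number of steps needed to leave $D$.

A path $X=(z_0,\dots,z_{L+1})$ starts in $A$, has $L$ slices in $D$, and ends in $A$ or $B$. Its weight is $\omega(X)=\rho(z_0)\prod_i p(z_i,z_{i+1})$. The paths ending in $B$ are reactive and form the set $\mathcal R$.

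The RC obeys $\lambda\le\lambda_0$ on $A$ and $\lambda>\lambda_{M-1}$ on $B$, where $\lambda_0<\dots<\lambda_{M-1}$ are the interfaces. Ensemble $\mathcal X_s$ contains the paths that exceed $\lambda_s$, and $\mathcal X_M=\mathcal R$. Its total weight is $Z_s$ and its averages are $\langle\cdot\rangle_s$. The rate is the flux out of $A$ times

$$\mathcal P=\frac{Z_M}{Z_0}=\prod_{s=0}^{M-1}\mathcal P_s,\qquad \mathcal P_s=\frac{Z_{s+1}}{Z_s}.\tag{1}$$

As in Ref. [1], we study the cost of computing $\mathcal P$. We call $W_s=\{z\in D:\lambda(z)>\lambda_s\}$ the window of ensemble $s$.

A *fresh path* through $z$ consists of two independent legs, a backward and a forward one, each run until it leaves $D$. Let $\mathbb E_z$ average over these legs. Detailed balance gives

$$\sum_X\omega(X)\sum_{i=1}^L\Phi(X,i)=\sum_{z\in D}\rho(z)\,\mathbb E_z[\Phi],\tag{2}$$

where $\Phi$ is set to zero unless the backward leg ends in $A$. The same identity holds for a marked step $(z,z')$, with $\rho(z)p(z,z')$ in place of $\rho(z)$.

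### B. Shooting and swapping

A *shooting move* selects a slice by any rule and regrows one or both legs with the natural dynamics. The trial path, possibly time-reversed, is accepted by any rule that obeys detailed balance.

The *standard move* selects the slice uniformly and regrows both legs. It accepts a trial path of length $L'$ with probability $\min(1,L/L')$, provided that this path belongs to the ensemble. RETIS also swaps paths between ensembles.

We denote by $\delta$ the relative error in $\mathcal P$, obtained by linear error propagation for runs started in equilibrium. The efficiency time $\tau_{\rm eff}$ is the long-run limit of $\delta^2$ times the number of dynamics steps [1]. Each shot counts as at least one step.

### C. Two-pass TIS

Take $A=\{\lambda\le\lambda_0\}$. Let $\Omega$ be the set of points of $D$ from which steepest descent leads to $A$. Let $\Sigma$ be the points of $\Omega$ from which one step of the dynamics can reach a point outside $\Omega\cup A$. We assume that every step from $A$ into $D$ lands in $\Omega$, and that no step leads from $A$ to $B$. Then every reactive path visits $\Sigma$.

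Put $S_s=\Omega\cap W_s$ and $\Sigma_s=\Sigma\cap W_s$. Write $Z[S]$ for the weight of the paths that visit a set $S$. Since $Z[S_0]=Z_0$, for any $m$ with $Z[\Sigma_m]>0$ we have

$$\mathcal P=\prod_{s=0}^{m-1}\frac{Z[S_{s+1}]}{Z[S_s]}\times\frac{Z[\Sigma_m]}{Z[S_m]}\times\prod_{s=0}^{m-1}\frac{Z[\Sigma_s]}{Z[\Sigma_{s+1}]}\times\frac{Z_M}{Z[\Sigma_0]}.\tag{3}$$

Every factor is a conditional probability or the inverse of one. Each is computed by standard shooting in the larger of its two ensembles.

The first pass raises $\lambda_s$, counting only crossings inside the reactant basin, until the paths touch the basin boundary. The second pass keeps them on the boundary and lowers $\lambda_s$ again. Eq. (3) is exact and needs no knowledge of the saddle or the optimal RC.

## III. Analytical 2D benchmark system

We take a triangular barrier of height $H$ and width $W$ along the optimal coordinate $x$, as in Ref. [1]. We add a profile along the ridge coordinate $y$, which is confined to $|y|\le R_y$.

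Energies are measured from the saddle in units of $k_BT$, and lengths in units of $W/(2\beta H)$. With the large parameter $n=2\beta HR_y/W$,

$$V(x,y)=-|x|+n\,u(y/n),\qquad |y|\le n.\tag{4}$$

The profile $u$ is even, convex and Lipschitz on $[-1,1]$, with $u(0)=0$. The RC is tilted by an angle $0<\theta<\pi/2$:

$$\lambda=x+ty,\quad t=\tan\theta,\qquad A=\{\lambda\le-bn\},\quad B=\{\lambda>bn\}.\tag{5}$$

We take $b>t$, so that each state lies entirely on its own side of the ridge. The slopes extend up to the states, and $n$ and $bn$ are integers.

In place of the one-directional motion of Ref. [1], we use Metropolis dynamics on the lattice $x\in\mathbb Z+\frac12$, $y\in\mathbb Z$. Each neighbor is proposed with probability $1/4$. Then $\Omega$ is the part of $D$ with $x<0$, and $\Sigma$ is the column $x=-\frac12$. Newtonian dynamics is considered in Sec. IV D 3.

Two numbers govern the results:

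$$\mu=\max_{0\le Y\le1}\,[tY-u(Y)],\qquad \Delta=u(\mu/t).\tag{6}$$

If $Y_0$ is a maximizer, then $\mu\le tY_0$, and concavity of $tY-u(Y)$ gives

$$0\le u(Y_2)-u(Y_1)\le t\,(Y_2-Y_1)\qquad\text{for }0\le Y_1\le Y_2\le Y_0.\tag{7}$$

In particular $\Delta\le\mu$.

Throughout, $n$ is large, and $C$ denotes constants that depend only on $t$, $b$ and $u$. The sign $\doteq$ means equality up to a factor bounded above and below by powers of $n$. We write $a_+=\max(a,0)$ and $\ell=\lambda_s/n$. App. C shows that

$$q\le2e^{x}\ \ (x<0),\qquad 1-q\le2e^{-x}\ \ (x>0),\qquad \tau_{\rm esc}\le Cn,\tag{8}$$

$$\frac{1}{Cn}\,e^{n(\mu-\ell)_+}\le Z_s\le Cn^2e^{n(\mu-\ell)_+}.\tag{9}$$

Eq. (9) includes $\mathcal X_M$, for which $\ell=b$. Hence $Z_M\doteq1$ and $\mathcal P\doteq e^{-n(b+\mu)}$.

## IV. Efficiency scaling

### A. A lower bound for general systems

Consider a simulation that holds one path $X_s$ in each ensemble $s<M$. In each cycle it either permutes or reverses the paths, or updates some ensembles independently. Which ensembles are updated does not depend on the paths.

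We assume that the cycle obeys detailed balance and that its spectrum lies in $[\alpha-1,1]$ for a fixed $0<\alpha\le1$. This only excludes nearly periodic sampling. It holds, for instance, if a fraction $\alpha$ of the cycles consists of standard moves (App. B).

We call a move a *conversion* if it replaces an $A\to A$ path by a reactive one. Let $\sigma$ be the first index of a path with $\lambda>\lambda_s$, and define

$$\Gamma_s=\big\langle-q(z_\sigma)\ln q(z_\sigma)\big\rangle_s,\qquad\Gamma=\max_s\Gamma_s.\tag{10}$$

**Result 1.** *A run with $N_{\rm conv}$ conversions on average has*

$$\delta^2\ge\frac{(1-\mathcal P)^2}{M/4+N_{\rm conv}/\alpha}.\tag{11}$$

*A shooting move in ensemble $s$ is a conversion with probability at most $4\Gamma_s$. For all interface positions, selection rules and swapping frequencies, therefore,*

$$\tau_{\rm eff}\ge\frac{\alpha(1-\mathcal P)^2}{4\Gamma}.\tag{12}$$

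*Proof.* The linearized error of Eq. (1) is the run average of

$$F=\sum_s\left[\frac{1_{\mathcal X_{s+1}}(X_s)}{\mathcal P_s}-1\right].$$

Let $g=\sum_s1_{\mathcal R}(X_s)$ be the number of reactive paths held, and let $r_s=Z_M/Z_s$. Every ensemble contains $\mathcal R$, so the covariance telescopes:

$${\rm Cov}(F,g)=\sum_{s=0}^{M-1}(r_{s+1}-r_s)=1-\mathcal P.\tag{13}$$

Moreover ${\rm Var}(g)\le M/4$.

Swaps and reversals leave $g$ unchanged. Independent updates give independent increments of mean zero, and conversions are as frequent as their reverses. Half the mean square change of $g$ in a cycle thus equals the mean number of conversions in it. Eq. (11) now follows from Eq. (A2).

Next we bound the conversion probability. A conversion needs a new leg that ends in $B$. For a given $A\to A$ path, this has probability at most $2\max_iq(z_i)$.

Every slice lies at or after the first point beyond $\lambda_s$, or at or before the last one. Time reversal exchanges these two parts and preserves the weight of $A\to A$ paths. Hence the conversion probability is at most

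$$4\,\big\langle1_{A\to A}\max_{i\ge\sigma}q(z_i)\big\rangle_s .$$

After $\sigma$ the path follows the natural dynamics, along which $q$ is a martingale. Put $q_\sigma=q(z_\sigma)$. A level $v>q_\sigma$ is reached with probability at most $q_\sigma/v$. The path then ends in $A$ with probability at most $1-v$. Given $z_\sigma$, the average is therefore at most

$$q_\sigma(1-q_\sigma)+\int_{q_\sigma}^1\frac{q_\sigma(1-v)}{v}\,{\rm d}v=-q_\sigma\ln q_\sigma.\qquad\blacksquare$$

The bound extends in three ways.

- **Other estimators.** Multiply the weight of every reactive path by $e^\epsilon$. At $\epsilon=0$, $\ln\mathcal P$ changes at rate $1-\mathcal P$, and $\langle F\rangle$ changes at rate ${\rm Cov}(F,g)$. Eq. (13) therefore holds for any smooth function of run averages that remains consistent under this change. This includes histogram matching and reweighted ensembles.
- **Unequal run lengths.** For independent runs, apply Eq. (A2) to each run and use the Cauchy–Schwarz inequality. This again gives Eq. (11).
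- **The $[0^-]$ ensemble of RETIS.** Its exchange move produces a reactive path with probability $\mathcal P$. If it is used, $4\Gamma$ is replaced by $\max(4\Gamma,\mathcal P)$.

TIS can thus be efficient only if some interface has first crossing points that are not yet committed. Even selecting shooting points with the exact committor does not remove this requirement.

### B. An upper bound for general systems

Let $\mathcal X$ be any path ensemble, with weight $Z$. Suppose that a set $G\subset D$ has two properties:

1. Every path of $\mathcal X$ visits $G$.
2. A fresh path through any point of $G$, or through any step within $G$, belongs to $\mathcal X$ with probability at least $c$.

Let $\tau_G\ge1$ bound the relaxation time of the dynamics when steps out of $G$ are rejected. That is, for all functions $f$,

$$\min_{f_0}\sum_{z\in G}\rho(z)[f(z)-f_0]^2\le\frac{\tau_G}{2}\sum_{z,z'\in G}\rho(z)p(z,z')[f(z)-f(z')]^2.\tag{14}$$

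**Result 2.** *A run of $N$ standard moves estimates the probability $\mathcal P'$ of any subset of $\mathcal X$ with a relative error that obeys*

$$N\delta^2\le\frac{10^3\,\tau_G\,\tau_{\rm esc}^2}{c^6\,\mathcal P'^2}.\tag{15}$$

*Moreover,*

$$\frac{c^2\rho(G)}{3\tau_{\rm esc}}\le Z\le\rho(G).\tag{16}$$

The proof is in App. B. It makes no assumption about correlations in path space, and the dimension does not appear explicitly.

A standard move takes at most $2\tau_{\rm esc}$ steps on average. For a product of $J$ factors from independent runs of equal length, this gives

$$\tau_{\rm eff}\le2\tau_{\rm esc}J^2\max(N\delta^2).\tag{17}$$

### C. RF methods on the benchmark

On the plane $\lambda=n\ell$, the lowest energy is $-n(|\ell|+\mu)+O(1)$. The equilibrium flux through it is therefore $\doteq e^{n(|\ell|+\mu)}$, while the reactive flux is $Z_M\doteq1$. The best plane has

$$\kappa\doteq e^{-n\mu}.\tag{18}$$

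The effective positive flux method, the best RF method in Ref. [1], here averages a binary variable of mean $\kappa$. Even with independent starting points it needs $(1-\kappa)/\kappa$ trajectories for unit relative error.

### D. TIS on the benchmark

#### 1. Shooting moves

**Result 3.** *Every TIS or RETIS scheme covered by Result 1 has*

$$\tau_{\rm eff}\ge\frac{\alpha}{Cn^{4}}\,e^{n\Delta}.\tag{19}$$

*TIS with standard moves and interfaces $\lambda_s=-bn+s$ has*

$$\tau_{\rm eff}\le Cn^8e^{n\Delta}.\tag{20}$$

*Proof of Eq. (19).* We bound the contribution of the first crossing point by that of all slices in the window. Eq. (2) then gives

$$\Gamma_s\le\frac1{Z_s}\sum_{z\in W_s}\rho\,(1-q)(-q\ln q).\tag{21}$$

By Eq. (8) and $-q\ln q\le1-q$, each term is at most $Cn\exp[-nu(y/n)-x_+]$. In $W_s$ we have $x>\lambda_s-ty$. Each term is thus at most $Cn\,e^{-ne_*(\ell)}$, where

$$e_*(\ell)=\min_{|Y|\le1}\,\big[u(Y)+(\ell-tY)_+\big].$$

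By Eq. (7), the minimum for $\ell=\mu$ is attained at $Y=\mu/t$, so $e_*(\mu)=\Delta$. The function $e_*$ is nondecreasing with slope at most one. Consequently

$$e_*(\ell)+(\mu-\ell)_+\ge\Delta\qquad\text{for all }\ell.\tag{22}$$

There are $O(n^2)$ terms in Eq. (21). With Eq. (9) we obtain $\Gamma\le Cn^4e^{-n\Delta}$, and Result 1 applies.

*Proof of Eq. (20).* Every path of $\mathcal X_s$ either exceeds $\lambda_s$ on the reactant side or crosses the ridge. It therefore visits $G=S_s\cup\Sigma$. App. C shows that this set has $c=1/6$ and $\tau_G\le Cn^3e^{n\Delta}$.

One step to the right from the first crossing point crosses the next interface, so $\mathcal P_s\ge1/(4e)$. Eqs. (15) and (17), with $J=2bn$, give the result. ∎

For a flat ridge, $\Delta=0$. This confirms the polynomial cost found in Ref. [1], now including correlations.

For $u=K|Y|^\nu/\nu$ with $\nu>1$ and $K\ge t$, we have $Y_0=(t/K)^{1/(\nu-1)}$ and $\mu=tY_0(1-1/\nu)$. Hence

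$$\tau^{\rm TIS}_{\rm eff}\doteq\kappa^{-\gamma},\qquad\gamma=\frac\Delta\mu=\frac{(\nu-1)^{\nu-1}}{\nu^\nu}.\tag{23}$$

A harmonic ridge gives $\gamma=1/4$. The exponent vanishes only in the hard-wall limit $\nu\to\infty$.

#### 2. Wire fencing

We consider wire fencing [6] with the fence between $\lambda_s$ and $\lambda_B=bn$, wide enough that no path jumps over it. A slice in $W_s$ is marked, and $N_{\rm sub}$ two-way shots follow. Each shot stops on leaving $W_s$ and starts from a uniformly chosen slice of the last accepted subpath. Subpaths with both ends in $B$ are discarded. The final subpath is extended to the stable states.

Paths are sampled with an extra weight equal to their number of slices in $W_s$, doubled if they are reactive. The total weight is then $\tilde Z_s\ge Z_s$.

Consider the measure on marked subpaths obtained by drawing $z$ from $\rho$ in $W_s$, growing both legs, and omitting the discarded type. Each shot preserves this measure. Divided by $\tilde Z_s$, it dominates the distribution of the initial marked subpath, and hence that of all later ones.

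A conversion requires one of three events:

- The initial mark lies on an $A\to A$ path, outside $\Omega$.
- One of the $N_{\rm sub}+1$ subpaths visits $\Sigma_s$.
- The final mark lies in $\Omega$, and one of its legs ends in $B$.

Its probability is therefore at most

$$\frac1{Z_s}\Big[\sum_{W_s\setminus\Omega}\rho(1-q)^2+2(N_{\rm sub}+1)\tau_{\rm esc}\,\rho(\Sigma_s)+2\sum_{S_s}\rho q\Big]\le CN_{\rm sub}n^3e^{-n\Delta}.$$

The last step uses Eqs. (8), (9) and (22). A move costs at least $N_{\rm sub}$ steps, so Eq. (19) holds for wire fencing as well.

#### 3. Newtonian dynamics

Eq. (11) does not depend on the type of dynamics. Let a particle of unit mass move in the continuous potential (4), with reflecting walls and slices at unit time intervals. Let shooting update the velocity by

$$v\to\zeta v+\sqrt{1-\zeta^2}\,\xi,$$

with $\xi$ Maxwellian and $0\le\zeta<1$. Eq. (2) holds in phase space, since the flow preserves $\rho$.

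The energies $E_x=v_x^2/2-|x|$ and $E_y=v_y^2/2+nu(y/n)$ are separately conserved. A particle that passes the ridge never returns. An $A\to A$ path of $\mathcal X_s$ therefore requires $\ell\le t$ and $E_y\ge nu(\ell_+/t)$. A reactive trial path requires $E_x\ge0$ after the update.

The update preserves the Maxwell distribution and acts independently on the two components, so these conditions factorize. Integrating over the shooting point bounds the conversion probability by

$$Cn^2e^{-nu(\ell_+/t)}/Z_s.$$

Every phase point with $x<0$ and $0<v_x<3$ comes from $A$ within $O(\sqrt n)$ slices. Take one cell of such points at the saddle with $v_x>2$. If $n(\mu-\ell)>C$, take another next to the position $n(\ell-tY_0,Y_0)$. Eq. (2) then gives

$$Z_s\ge e^{n(\mu-\ell)_+}/(C\sqrt n).$$

Since $u(\ell_+/t)\ge e_*(\ell)$ and $\mathcal P\to0$, Eq. (22) yields Eq. (19) once more.

### E. Two-pass TIS on the benchmark

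We return to the lattice dynamics. Take $\lambda_s=-bn+s$, and let $m$ be the last index for which $S_m$ is not empty.

**Result 4.** *For every tilt angle and every profile $u$ of Sec. III, two-pass TIS has*

$$\tau_{\rm eff}\le Cn^9,\tag{24}$$

*including all correlations and the cost of the quenches.*

*Proof.* For the ensemble of paths that visit $S_s$ or $\Sigma_s$, take that set as $G$. A fresh path is in the ensemble whenever its backward leg ends in $A$. App. C gives $c=1/2$ and $\tau_G\le Cn^3$.

Let $s<m$. From any site of $S_s$, move right until $x=-\frac12$ and then move up. Each step raises $\lambda$ by at least $\min(1,t)$ and has probability at least $1/C$. The route ends at the corner $(-\frac12,n)$, which lies in $S_{s+1}$. It therefore enters $S_{s+1}$ within a bounded number of steps, and $Z[S_{s+1}]/Z[S_s]\ge1/C$. The same route, started in $\Sigma_s$, gives $Z[\Sigma_{s+1}]/Z[\Sigma_s]\ge1/C$.

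The corner is not in $S_{m+1}$, so $\lambda_m\ge tn-\frac32$. This forces $S_m=\Sigma_m$, and the middle factor of Eq. (3) equals one. The last factor is at least $\min_\Sigma q\ge1/3$.

Eqs. (15) and (17), with $J=O(n)$, now give $Cn^8$ dynamics steps. Labeling a slice and its four neighbors takes $O(n)$ descent steps, which yields Eq. (24). ∎

Result 1 does not apply to this scheme, because the ensembles in Eq. (3) do not all contain $\mathcal R$. The table collects the scaling of $\tau_{\rm eff}$, up to powers of $n$.

| Method | General ridge | Harmonic ridge | Flat ridge |
|---|---|---|---|
| RF | $e^{n\mu}$ | $\kappa^{-1}$ | $\kappa^{-1}$ |
| TIS | $e^{n\Delta}$ | $\kappa^{-1/4}$ | polynomial |
| RETIS, wire fencing (lower bound) | $e^{n\Delta}$ | $\kappa^{-1/4}$ | no exponential bound |
| Two-pass TIS | polynomial | polynomial | polynomial |

## V. Hysteresis

The exponent $\Delta$ has a simple origin. For $\ell<\mu$, the weight $Z_s$ is carried by $A\to A$ paths that turn back near $n(\ell-tY_0,Y_0)$. For $\ell>\mu$ it is carried by reactive paths through the saddle. At $\ell=\mu$ the two classes have comparable weight, and the turning point lies at a distance $nu(Y_0)$ from the ridge.

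On a flat ridge this distance vanishes, and one class merges into the other. This is the situation of Ref. [1]. On a harmonic ridge the change is a first-order transition in path space. A conversion then needs a path that reaches both the interface and the ridge, at an extra energy $n\Delta$. Swapping only redistributes the existing paths, so it cannot establish the relative weight of the two classes.

The effect is not caused by the cusp or the lattice. Let $V$ be a smooth potential on $\mathbb R^d$ with compact sublevel sets and $\int e^{-V}<\infty$. Let its only critical points be two nondegenerate minima and a nondegenerate saddle $z^\ddagger$, of energy $H$, that joins them. The dynamics is

$${\rm d}z=-\nabla V\,{\rm d}t+\sqrt{2/\beta}\,{\rm d}w,$$

observed at fixed time intervals.

The states $A$ and $B$ are closed and contain the minima in their interiors. Up to some energy above $H$, each lies within the basin of its own minimum. The RC is continuous, with $\lambda_0<\lambda(z^\ddagger)$.

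**Result 5.** *Suppose that the reactant basin contains a point $z_1$ with*

$$V(z_1)<H,\qquad\lambda(z_1)>\lambda(z^\ddagger).\tag{25}$$

*Then $\Gamma\le e^{-\chi\beta}$ for large $\beta$, with a constant $\chi>0$ that does not depend on the interfaces.*

The proof is in App. D. By Result 1, TIS and RETIS with shooting moves then have exponential cost whenever the transition is exponentially rare.

Eq. (25) holds if $\lambda$ is smooth, $\nabla\lambda(z^\ddagger)\ne0$, and the Hessian at the saddle has a negative direction tangent to the level surface of $\lambda$. Indeed, the negative directions form an open double cone, with one half in each basin. A tangent direction in the reactant half can be tilted slightly so that $\lambda$ increases along it.

For a saddle $V\approx H-\frac12\omega_1^2x^2+\frac12\omega_2^2y^2$, this condition reads

$$\tan\theta>\omega_2/\omega_1.\tag{26}$$

Beyond this same angle, the saddle is no longer a minimum of $V$ on the dividing surface through it. The tilt that ruins the RF calculation on that surface thus also makes TIS exponentially expensive.

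## VI. Conclusions

We have bounded the efficiency time of TIS from both sides without assuming a correlation number. For the sharp barrier the bounds determine the exponential growth rate exactly. TIS keeps a large advantage over the RF methods, but on a harmonic ridge it reduces their exponent by a factor of four instead of removing it. Two-pass TIS removes it with the same non-optimal RC.

The quantity $\Gamma$ also provides a practical check. If the first crossing points of every interface are fully committed, the product of crossing probabilities converges slowly, however favorable each factor looks.

The analysis has limits.

- Runs are assumed to start in equilibrium, as in Ref. [1].
- The powers of $n$ are not optimized. We do not recover the exponent two that Ref. [1] obtained for constant $\mathcal N_C$.
- For Newtonian dynamics we proved only the lower bound, and only for the stated velocity update. Hamiltonian exchange [7] is not covered.
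- Outside the benchmark, Result 2 guarantees an efficient two-pass scheme only when $\tau_G$, $\tau_{\rm esc}$, $1/c$ and the inverse crossing probabilities are moderate. Separate reaction channels can violate this.

## Appendix A: Variance of a run average

Let $K$ be a reversible Markov kernel, and let $F$ have mean zero. Half the mean square change of a function $g$ in one cycle is $\mathcal E(g)=\langle g(1-K)g\rangle$.

The variance of the average of $F$ over $N$ cycles is

$$\delta^2=\langle F\phi_N(K)F\rangle,\qquad \phi_N(k)=N^{-2}\sum_{i,j=1}^Nk^{|i-j|}.$$

For $|k|<1$, the matrix $k^{|i-j|}$ is positive definite. The entries of its tridiagonal inverse sum to $1+(N-1)\frac{1-k}{1+k}$. By the Cauchy–Schwarz inequality, $\phi_N$ is at least the reciprocal of this sum. For $k\ge\alpha-1$ we obtain

$$\phi_N(k)\ge\frac1{1+N(1-k)/\alpha}.\tag{A1}$$

A second use of the Cauchy–Schwarz inequality gives, for every $g$,

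$$\delta^2\ge\frac{{\rm Cov}(F,g)^2}{{\rm Var}(g)+N\mathcal E(g)/\alpha}.\tag{A2}$$

For $0\le k<1$ we also have $N\phi_N(k)\le2/(1-k)$. If the spectrum of $K$ is non-negative, this gives the familiar variational bound [16]

$$N\delta^2\le2\sup_g\frac{{\rm Cov}(F,g)^2}{\mathcal E(g)}.\tag{A3}$$

## Appendix B: Efficiency of the standard move

Let $X$ and $X'$ be independent fresh paths through $z$, and let primes refer to $X'$. By Eq. (2), the standard move has

$$\mathcal E(g)=\frac1{2Z}\sum_z\rho(z)\,\mathbb E_z\mathbb E'_z\left[\frac{1_{\mathcal X}1'_{\mathcal X}\,(g-g')^2}{\max(L,L')}\right].\tag{B1}$$

Similarly, $\langle gKg\rangle$ is a non-negative rejection term plus a quadratic form with kernel $\min(1/L,1/L')$. This kernel is positive semidefinite, so $K$ has non-negative spectrum.

Define

$$w=\min(1,\tau_{\rm esc}/L),\qquad a(z)=\mathbb E_z[1_{\mathcal X}w],\qquad\bar g(z)=\mathbb E_z[1_{\mathcal X}wg]/a(z).$$

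A fresh path has mean length at most $2\tau_{\rm esc}$, so $\mathbb E_z[1/w]\le3$. The Cauchy–Schwarz inequality then gives

$$1\ge a(z)\ge a_0=c^2/3\qquad\text{on }G.$$

The same bounds hold for a marked step in $G$.

Eq. (2) with $\Phi=1_{\mathcal X}/L$ and $1/L\ge w/\tau_{\rm esc}$ gives $Z\ge a_0\rho(G)/\tau_{\rm esc}$. Every path visits $G$, so also $Z\le\rho(G)$ and $Z\langle1/w\rangle\le3\rho(G)$. This proves Eq. (16), together with

$$\langle1/w\rangle\le9\tau_{\rm esc}/c^2.\tag{B2}$$

Now insert $1/\max(L,L')\ge ww'/\tau_{\rm esc}$ in Eq. (B1) and keep only $z\in G$. The double average becomes a weighted variance, and Eq. (2) gives

$$Q\equiv\Big\langle w\sum_{i:\,z_i\in G}[g-\bar g(z_i)]^2\Big\rangle\le\frac{\tau_{\rm esc}}{a_0}\,\mathcal E(g).\tag{B3}$$

For a step within $G$ we use

$$[\bar g(z_i)-\bar g(z_{i+1})]^2\le2[g-\bar g(z_i)]^2+2[g-\bar g(z_{i+1})]^2 .$$

Each slice belongs to at most two steps. The marked-step form of Eq. (2) therefore yields

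$$\frac{a_0}Z\sum_{z,z'\in G}\rho(z)p(z,z')[\bar g(z)-\bar g(z')]^2\le4Q.$$

By Eq. (14), there is a constant $g_0$ with

$$\frac1Z\sum_G\rho\,(\bar g-g_0)^2\le\frac{2\tau_GQ}{a_0}.$$

Every path has a slice in $G$, and $a\le1$. Hence

$$\langle w(g-g_0)^2\rangle\le2Q+\frac{4\tau_GQ}{a_0}\le\frac{54\,\tau_G\tau_{\rm esc}}{c^4}\,\mathcal E(g).\tag{B4}$$

The error function of the estimate obeys $|F|\le1/\mathcal P'$, so

$${\rm Cov}(F,g)^2\le\mathcal P'^{-2}\,\langle1/w\rangle\,\langle w(g-g_0)^2\rangle.$$

Eqs. (A3), (B2) and (B4) give Eq. (15) with the constant $972$. ∎

## Appendix C: Estimates for the benchmark

### 1. Committor and escape time

The coordinate $x$ is itself a Markov chain. Define

$$q_0(x)=\frac{e^{x+1/2}}{3-e^{-1}}\quad(x<0),\qquad q_0(-x)=1-q_0(x).$$

Substitution shows that $q_0(x)$ is a martingale. It is exponentially close to $0$ on $A$ and to $1$ on $B$.

Optional stopping gives $q\le2q_0$ and $1-q\le2(1-q_0)$, and shows that $q-q_0$ is uniformly exponentially small. This proves the committor bounds in Eq. (8). As $q_0(-\frac12)\approx0.38$, we also have $q\le1/2$ on $\Omega$ and $q\ge1/3$ on $\Sigma$.

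It follows that $c=1/2$ for the two-pass ensembles. For $\mathcal X_s$, a fresh path through a point of $S_s$ needs only a backward leg to $A$. One through a point of $\Sigma$ is in the ensemble if its forward leg also reaches $B$. A step within $S_s\cup\Sigma$ either touches $S_s$ or lies in $\Sigma$. Hence $c=1/6$.

The mean increase of $|x|$ per step is at least $(1-e^{-1})/4$, and $|x|\le(b+t)n$ in $D$. Thus $\tau_{\rm esc}\le Cn$.

### 2. Weights

Suppose that $S_s$ is not empty. It consists of the rows $y>(\lambda_s+\frac12)/t$, each of which is an interval ending on $\Sigma$. The energy in a row is lowest at its left end. There it equals, within $O(1)$, the convex function

$$\varphi(y)=\lambda_s-ty+nu(y/n).$$

The lowest energy in $S_s$ is therefore $ne_1(\ell)+O(1)$, with

$$e_1(\ell)=\begin{cases}\ell-\mu,&\ell\le tY_0,\\ u(\ell/t),&tY_0\le\ell\le t.\end{cases}$$

The lowest energy in $\Sigma$ is $O(1)$. The second branch of $e_1$ is non-negative, and $S_s$ is empty only if $\lambda_s\ge tn-\frac12$. In all cases the lowest energy in $S_s\cup\Sigma$ is $-n(\mu-\ell)_++O(1)$. Eq. (16) then gives Eq. (9). For $\mathcal X_M$ we use $G=\Sigma$.

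### 3. Relaxation times

We use the path argument of Holley and Stroock [17]. Suppose that each $z\in G$ is joined to a fixed site $z_*$ by a route in $G$ of length $O(n)$, on which the energy never exceeds $V(z)+h$. Every step of this route has $\rho p\ge\rho(z)e^{-h}/4$.

Apply the Cauchy–Schwarz inequality to $f(z)-f(z_*)$ along the route, and sum over the $O(n^2)$ sites. This gives

$$\tau_G\le Cn^3e^h.\tag{C1}$$

In $\Sigma_s$ or $\Sigma$, convexity of $u$ provides a downhill route to the minimum, so $h=0$.

In $S_s$, go to the left end of the row and then follow the row ends towards the minimum of $\varphi$. The ends of adjacent rows are joined within $S_s$ by $O(1)$ steps. Hence $h=O(1)$.

In $S_s\cup\Sigma$, the two minima must also be joined. Connect them through the lowest site of $\Sigma_s$, whose energy is $nu(\ell_+/t)+O(1)$, and take the lower minimum as $z_*$. Then

$$h\le n\big[u(\ell_+/t)-\max(e_1(\ell),0)\big]_++O(1).$$

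The bracket is bounded in three ranges:

- For $\ell\le\mu$ it is at most $\Delta$, because $u$ is nondecreasing on $[0,1]$.
- For $\mu\le\ell\le tY_0$ it equals $u(\ell/t)-(\ell-\mu)$, which is at most $\Delta$ by Eq. (7).
- For larger $\ell$ it vanishes.

Thus $\tau_G\le Cn^3e^{n\Delta}$.

## Appendix D: Smooth barriers

We use two standard facts of Freidlin–Wentzell theory [18].

- Over a bounded time, the diffusion leaves a fixed tube around the noise-free trajectory with exponentially small probability, uniformly over compact sets of starting points.
- For every $\eta>0$ there is a fixed time at which a trajectory started near the reactant minimum, of energy $V_A$, is near the product minimum with probability at least $e^{-\beta(H-V_A+\eta)}$ for large $\beta$.

Each trajectory of the second kind contains a reactive path that starts at one of a bounded number of slices. By stationarity, $Z_M\ge e^{-\beta(H+\eta)}$ for every $\eta>0$ and large $\beta$.

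Choose $\lambda'$ between $\lambda(z^\ddagger)$ and $\lambda(z_1)$. On the boundary between the basins, $V\ge H$, with equality only at $z^\ddagger$. We can therefore choose $\eta>0$ so small that:

- $V>H+3\eta$ on the part of this boundary with $\lambda\ge\lambda'$;
- a closed ball $O$ around $z_1$ lies in the reactant basin, with $\lambda>\lambda'$ and $V<H-3\eta$;
- both states lie in their own basins up to energy $H+3\eta$.

The open set

$$\mathcal U=\{V>H+2\eta\}\cup\{V>H-\eta,\ \lambda<\lambda'\}$$

contains the basin boundary. Its complement consists of a compact subset of each basin. From these subsets, the noise-free motion reaches the interior of the corresponding state in bounded time and stays away from the other state. Hence $q$ or $1-q$ is exponentially small there, and $-q\ln q\le e^{-\chi'\beta}$ for some $\chi'>0$. By Eq. (2),

$$\Gamma_s\le e^{-\chi'\beta}+\rho(\mathcal U\cap W_s)/Z_s.$$

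For $\beta\ge1$, the weight of $\{V>E\}$ is at most $e^{-(\beta-1)E}\int e^{-V}$. We distinguish two cases, with constants $C$ that do not depend on $\beta$ or $\lambda_s$.

If $\lambda_s\le\lambda'$, then $O\subset W_s$. A backward leg from $O$ reaches $A$ within a bounded number of steps with probability tending to one. Eq. (2) gives $Z_s\ge e^{-\beta(H-3\eta)}/C$, whereas $\rho(\mathcal U)\le Ce^{-\beta(H-\eta)}$.

If $\lambda_s>\lambda'$, then $\rho(\mathcal U\cap W_s)\le Ce^{-\beta(H+2\eta)}$, whereas $Z_s\ge Z_M\ge e^{-\beta(H+\eta)}$.

In both cases the ratio is at most $Ce^{-\beta\eta}$, which proves Result 5. ∎

## Appendix E: List of symbols

| Symbol | Meaning |
|---|---|
| $q$ | committor |
| $\mathcal X_s$, $Z_s$, $W_s$ | ensemble $s$, its weight, its window |
| $\mathcal P$, $\mathcal P_s$ | total and conditional crossing probability |
| $\Gamma_s$ | average of $-q\ln q$ over first crossing points |
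| $\Omega$, $\Sigma$ | reactant basin and its boundary layer |
| $S_s$, $\Sigma_s$ | their intersections with $W_s$ |
| $\tau_{\rm esc}$, $\tau_G$ | escape time and restricted relaxation time |
| $n$, $t$, $u$ | reduced barrier scale, tilt, ridge profile |
| $\mu$, $\Delta$ | exponents of the RF and TIS costs |
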